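\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\Gpc}{\,\mathrm{Gpc}}
\newcommand{\Hc}{\mathcal{H}}

\title{Constraining cosmological gradients of the fundamental constants
  with E\"otv\"os experiments and the microwave quadrupole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  E\"otv\"os experiments have been used to limit the spatial gradients
  of the fundamental constants through the force that a gradient exerts
  on the test bodies. We show that much smaller limits follow when the
  variation is carried by light, unscreened scalar fields. The
  experiments then bound the couplings of the fields, while the
  quadrupole of the microwave background bounds their uniform
  gradient. If only $\alpha$ varies we find
  $|\bm\nabla\ln\alpha|<7.4\times10^{-8}\Gpc^{-1}$ in every direction,
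  at 99.6\% confidence. This is 2700 times below the direct E\"otv\"os
  limit and 30 times below the clock limit on one component, and it
  excludes the reported quasar dipole in these theories. If only the
  Higgs expectation value $v$ varies, its limit is
  $9.4\times10^{-9}\Gpc^{-1}$. We also find limits that hold for
  arbitrary cancellations among the couplings to $\alpha$, $v$ and the
  QCD scale.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

In General Relativity and the Standard Model the fundamental constants
take the same values everywhere. If some of them, $\alpha_j$, depend on
position, then so does the mass $M$ of a body, which acquires the
acceleration (we set $c=\hbar=1$)
\begin{equation}
  \label{eq:acc}
  \delta\bm a=-\sum_j Q_j\,\bm\nabla\ln\alpha_j ,\qquad
  Q_j=\frac{\partial\ln M}{\partial\ln\alpha_j}.
\end{equation}
The charges $Q_j$ depend on composition, so the Weak Equivalence
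Principle is violated \cite{Uzan,Dent}.

Kraiselburd and Vucetich \cite{KV} fitted Eq.~\eqref{eq:acc} to the
E\"otv\"os experiments. Their $3\sigma$ limits on
$|\bm\nabla\ln\alpha_j|$ correspond to $9\times10^{-4}$, $0.15$ and
$7\times10^{4}\Gpc^{-1}$ for $\alpha$, $v$ and $\sin^2\theta_W$. For
$\alpha$ alone they found $2\times10^{-4}\Gpc^{-1}$. This was too weak to
test the gradient $(3.6\pm0.6)\times10^{-6}\Gpc^{-1}$ that they quote
from quasar spectra \cite{Webb}, and they left that test to space
experiments. However, the differential acceleration that such a gradient
gives to the MICROSCOPE bodies is $2\times10^{-17}\,\mathrm{m\,s^{-2}}$,
a thousandth of the final uncertainty of that mission \cite{Touboul}.

Other probes do better than Ref.~\cite{KV}. Lunar ranging could reach
$8\times10^{-6}\Gpc^{-1}$ for the quark masses \cite{DD11}, and planetary
orbits were examined in Ref.~\cite{Iorio}. Clocks moving with the Sun at
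$370\,\mathrm{km\,s^{-1}}$ measure one component of the gradient
\cite{BF}. The drift
$\dot\alpha/\alpha=(1.8\pm2.5)\times10^{-19}\,\mathrm{yr}^{-1}$
\cite{Filzinger} limits that component to $2.5\times10^{-6}\Gpc^{-1}$ at
$3\sigma$. Along single lines of sight, absorption spectra reach about
$10^{-6}\Gpc^{-1}$ for $\alpha$ \cite{Espresso} and $10^{-7}\Gpc^{-1}$
for $m_e/m_p$ \cite{Bagdonaite}. The quasar dipole itself may be due to
calibration errors \cite{Whitmore}.

In a field theory, the field that carries a variation also mediates a
force and has a stress tensor of its own. This has been used to limit
time variations \cite{Dvali,DSW}, and Antoniou \cite{Antoniou} argued
that limits on the force disfavour any observable variation of $\alpha$
without screening. For spatial variations the closest work is Barrow's
\cite{Barrow05}. He used the isotropy of the microwave background (CMB)
to bound the part of the variation that is driven by matter
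inhomogeneities, and left aside the source-free solution. A uniform
gradient is such a solution, and it need not decay. Searches for a
modulation of $\alpha$ at last scattering are far too weak to see it
\cite{Smith}. It is also known that anisotropic stresses
\cite{Barrow97} and gradients of the gravitational potential \cite{MZ}
generate a CMB quadrupole.

The purpose of this paper is to turn these ideas into a bound on a
uniform gradient, with its coefficient and confidence level. Two steps
are new, to our knowledge. The first is a lower bound on the quadrupole
of a scalar gradient that is uniform in the masses of the fields. The
second is a combination of experiments that bounds the couplings
themselves, with no blind direction. Unlike the limits of
Ref.~\cite{KV}, ours are not model independent; their hypotheses are
labelled H1--H4. Section~\ref{sec:Eot} describes the experiments and
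their sources. Section~\ref{sec:BE} gives the charges and the
gravitational field of a gradient. Section~\ref{sec:Res} contains the
results and Section~\ref{sec:Concl} the conclusions.

\section{E\"otv\"os experiments and their sources}
\label{sec:Eot}

Let the constants depend on $N$ fields
$\vec\varphi=(\varphi_1,\dots,\varphi_N)$. Arrows denote vectors in field
space, and boldface denotes vectors in ordinary space. We assume:

\begin{description}
\item[H1.] The action is
  \begin{equation}
    \label{eq:action}
    S=\int\frac{\sqrt{-g}\,d^4x}{16\pi G}
    \left[R-2\Lambda-2\,\partial_\mu\vec\varphi\cdot
      \partial^\mu\vec\varphi-2V\right]+S_{\rm matter},
  \end{equation}
  with $V=\sum_a(m_a^2\varphi_a^2+b_a\varphi_a)$. The masses $m_a\ge0$
  are much smaller than the Hubble rate at last scattering, and the
  fields are not screened.
\end{description}

As in Ref.~\cite{KV}, the Yukawa couplings are kept fixed and $v$ is
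measured in QCD units. The couplings of the fields are
\begin{equation}
  \label{eq:d}
  \vec d_\alpha=\frac{\partial\ln\alpha}{\partial\vec\varphi},\qquad
  \vec d_v=\frac{\partial\ln(v/\Lambda_{\rm QCD})}{\partial\vec\varphi},
  \qquad
  \vec d_0=\frac{\partial\ln(\sqrt G\Lambda_{\rm QCD})}
  {\partial\vec\varphi}.
\end{equation}
We postpone $\sin^2\theta_W$ to Section~\ref{ssec:coup}. A body $X$ has
the scalar charge
\begin{equation}
  \label{eq:q}
  \vec q_X=\vec d_0+Q^X_\alpha\,\vec d_\alpha+Q^X_v\,\vec d_v .
\end{equation}
A source $S$ with Newtonian potential $\Phi$ generates the field
$\vec q_S\Phi$ \cite{DEF,DD10}. To lowest order, the E\"otv\"os parameter
and the response $\kappa$ of $\alpha$ to the solar potential are then
\begin{equation}
  \label{eq:eta}
  \eta_S(X,Y)=(\vec q_X-\vec q_Y)\cdot\vec q_S,\qquad
  \kappa=\frac{d\ln\alpha}{d\Phi}=\vec d_\alpha\cdot\vec q_\odot .
\end{equation}
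Table~\ref{tab:data} lists the measurements that we use.

\begin{table}[tb]
  \centering
  \begin{tabular}{|l|l|l|r|c|}
    \hline
    Quantity & Bodies & Source & Result & Ref.\\
    \hline
    $\eta_\oplus$ & Ti, Pt alloys & Earth, radial
      & $(-1.5\pm2.75)\times10^{-15}$ & \cite{Touboul}\\
    $\eta_\perp$ & Be, Al & Earth, horizontal
      & $(-0.7\pm1.3)\times10^{-13}$ & \cite{Wagner}\\
    $\eta_\odot$ & Be, Al & Sun
      & $(1.12\pm1.03)\times10^{-13}$ & \cite{Ross}\\
    $\kappa$ & Yb$^+$ clocks & Sun
      & $(-2.4\pm3.0)\times10^{-9}$ & \cite{Filzinger}\\
    \hline
  \end{tabular}
  \caption{Experimental input with $1\sigma$ errors. For $\eta_\odot$ we
    divided $(0.66\pm0.61)\,\mathrm{fm\,s^{-2}}$ by
    $5.9\,\mathrm{mm\,s^{-2}}$.}
  \label{tab:data}
\end{table}

A null result says nothing if the charge of the source happens to vanish,
so several sources are needed \cite{Wagner}. The first two rows of the
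table do have different sources. A satellite feels the mean charge
$\vec q_\oplus$ of the Earth, in which the core has weight $0.325$. A
torsion balance feels only the derivative of the field along the level
surface $r=R_\oplus[1-\frac23\epsilon P_2(\cos\theta)]$, where $\epsilon$
is the flattening. On that surface, and to first order in $\epsilon$, a
layer of mass $M_l$ and quadrupole coefficient $J_l$ has the potential
\begin{equation}
  \Phi_l=-\frac{GM_l}{R_\oplus}
  \left[1+\left(\tfrac23\epsilon-J_l\right)P_2(\cos\theta)\right].
\end{equation}
The horizontal source charge $\vec q_\perp$ is therefore the average over
layers with weights $M_l(\frac23\epsilon-J_l)$. For the whole Earth
$\frac23\epsilon=2.235\times10^{-3}$ and $J_2=1.083\times10^{-3}$. A
homogeneous core of radius $0.546R_\oplus$ and flattening $1/392$ has
$J_c=\frac25(0.546)^2/392=0.304\times10^{-3}$. Its weight in
$\vec q_\perp$ is
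\begin{equation}
  \label{eq:w}
  w=0.325\,\frac{2.235-0.304}{2.235-1.083}=0.545 .
\end{equation}
We neglect lateral inhomogeneities. The horizontal part of the attraction
corresponds to an angle of $350''$, so a local deflection of the vertical
by $20''$ would shift $w$ by $0.02$.

\section{Binding energies and the field of a gradient}
\label{sec:BE}

\subsection{Charges}
\label{ssec:charges}

We take the charges of Damour and Donoghue \cite{DD10}, with atomic
masses proportional to the mass number $A$. The charge $Q_v$ is the sum
of their light quark and electron terms. With $y=(A-2Z)/A$ and
$C=Z(Z-1)/A^{4/3}$,
\begin{subequations}\label{eq:Q}
\begin{align}
  10^4Q_\alpha&=2.7-4.1\,y+7.7\,C,\\
  10^4Q_v&=932.75-360\,A^{-1/3}+14.25\,y-200\,y^2-1.4\,C .
\end{align}
\end{subequations}
Hydrogen has no nuclear binding, and for it we use
$Q_v=0.048-0.0017+0.00055$. Table~\ref{tab:Q} shows the values, for the
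following rounded mass fractions:
\begin{itemize}
\item MICROSCOPE alloys: Ti 0.90, Al 0.06, V 0.04; and Pt 0.90, Rh 0.10.
\item Mantle: O 0.45, Mg 0.23, Si 0.22, Fe 0.10. Core: Fe 0.92, Si 0.08.
\item Sun: H 0.68, He 0.30, O 0.02.
\end{itemize}

\begin{table}[tb]
  \centering
  \begin{tabular}{|l|r|r|r||l|r|r|}
    \hline
    & $A$ & $10^4Q_\alpha$ & $10^4Q_v$ & & $10^4Q_\alpha$ & $10^4Q_v$\\
    \hline
    H  & 1     &  6.80 & 468.5 & Ti alloy & 22.49 & 828.6\\
    He & 4     &  5.13 & 705.5 & Pt alloy & 41.85 & 857.1\\
    Be & 9     &  7.18 & 757.9 & Mantle   & 16.74 & 801.9\\
    O  & 16    & 13.40 & 787.9 & Core     & 25.29 & 832.5\\
    Mg & 24.3  & 17.09 & 806.0 & $\oplus$ & 19.52 & 811.9\\
    Al & 27    & 17.38 & 810.3 & $\perp$  & 21.40 & 818.6\\
    Si & 28.1  & 19.09 & 811.4 & $\odot$  &  6.43 & 546.0\\
    Ti & 47.9  & 22.82 & 829.7 & & &\\
    V  & 51    & 22.90 & 831.4 & & &\\
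    Fe & 55.9  & 25.83 & 834.4 & & &\\
    Rh & 103   & 33.76 & 848.8 & & &\\
    Pt & 195.1 & 42.75 & 858.1 & & &\\
    \hline
  \end{tabular}
  \caption{Charges of the elements, test bodies and sources. The digits
    are given to allow the arithmetic to be checked, and exceed the
    accuracy of the nuclear model.}
  \label{tab:Q}
\end{table}

\subsection{Gravitational field of a uniform gradient}
\label{ssec:grav}

We now state the cosmological hypotheses. Let $\tau$ be conformal time,
$\bm x$ the comoving position relative to us, and $a(\tau_0)=1$ today.

\begin{description}
\item[H2.] The fields are a small perturbation of a flat $\Lambda$CDM
  universe. They change by much less than unity within our horizon. For
  all matter, including dark matter, $|\vec q|\ll1$ and
  $|\partial\vec q/\partial\vec\varphi|\ll1$.
\item[H3.] The gradient is uniform: at early times
  $\varphi_a=\text{const}+\bm k_a\cdot\bm x$ within our horizon. The
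  vectors $\bm k_a$ lie in a common plane, which is automatic for
  $N\le2$.
\end{description}

By H2 we may solve the Einstein equations to first order in the scalar
stress, and drop the direct coupling to matter. That coupling changes the
quadrupole by relative amounts of order $|\vec q|^2$ and
$|\partial\vec q/\partial\vec\varphi|$. The fields are
$\varphi_a=\bar\varphi_a(\tau)+f_a(\tau)\,\bm k_a\cdot\bm x$, where
\begin{equation}
  \label{eq:f}
  \ddot f_a+3H\dot f_a+m_a^2f_a=0,\qquad f_a(0)=1,\quad\dot f_a(0)=0,
\end{equation}
and a dot is a derivative with respect to cosmic time. For $m_a=0$ we
have $f_a=1$. Otherwise $\dot f_a^2+m_a^2f_a^2$ is non-increasing. In
both cases
\begin{equation}
  \label{eq:fle1}
  f_a^2\le1 .
\end{equation}

The stress is a sum over fields, so we treat one field and drop its
index. By rotational covariance, the terms of the stress that are
independent of $\bm k$ or proportional to $\bm k^2$ give a CMB monopole,
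and those linear in $\bm k$ give a dipole. The quadrupole comes only from
\begin{equation}
  K_{ij}=k_ik_j-\tfrac13\bm k^2\delta_{ij},\qquad Y=K_{ij}x^ix^j .
\end{equation}
For this part we use the synchronous metric comoving with the dust,
\begin{equation}
  ds^2=a^2\left\{-d\tau^2+
    \left[(1-2\psi)\delta_{ij}+2\beta(\tau)K_{ij}\right]dx^idx^j\right\},
\end{equation}
with $\psi\propto Y$. Both $\psi$ and $\beta$ vanish initially; any
primordial perturbation is counted separately in
Section~\ref{ssec:cmb}. With $'=\partial/\partial\tau$ and $\Hc=a'/a$,
the $0i$ and the traceless $ij$ Einstein equations are
\begin{equation}
  2\partial_i\psi'=ff'\,\partial_iY,\qquad
  (\beta''+2\Hc\beta')K_{ij}+\partial_i\partial_j\psi=2f^2K_{ij}.
\end{equation}
They give
\begin{equation}
  \label{eq:sol}
  \psi=\tfrac14(f^2-1)\,Y,\qquad
  (a^2\beta')'=\tfrac12a^2(3f^2+1).
\end{equation}

The remaining equations are satisfied as well. Conservation of the dust
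gives $\delta\rho/\rho=3\psi$. Since $\nabla^2Y=0$, the $00$ equation
becomes $E=0$, where
\begin{equation}
  E=\dot f^2+m^2f^2+3Hf\dot f+6\pi G\rho\,(f^2-1).
\end{equation}
Using Eq.~\eqref{eq:f}, $\dot H=-4\pi G\rho$ and $\dot\rho=-3H\rho$, one
finds $\dot E=-3HE$. As $a^3E\to0$ initially, $E$ vanishes at all times.
The trace of the $ij$ equations then follows from the Bianchi identity.

\subsection{The induced quadrupole}
\label{ssec:quad}

A photon seen in the direction $\bm n$ has travelled along
$\bm x=\chi\bm n$, with $\chi=\tau_0-\tau$. Its temperature is shifted by
\begin{equation}
  \label{eq:SW}
  \frac{\Delta T}{T}=\int_0^{\tau_0}
  \left(\psi'-\beta'K_{ij}n^in^j\right)d\tau .
\end{equation}
We have neglected radiation and extended the integral from last
scattering, $\tau_*\simeq0.02\,\tau_0$, to zero. The fields are still
frozen at $\tau_*$ by H1, so the added interval is a fraction of order
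$(\tau_*/\tau_0)^2$ of the result.

An integration by parts turns the first term into
\begin{equation}
  K_{ij}n^in^j\int_0^{\tau_0}\tfrac14(f^2-1)'\chi^2d\tau
  =-K_{ij}n^in^j\int_0^{\tau_0}\tfrac12(1-f^2)\chi\,d\tau .
\end{equation}
For the second term, Eq.~\eqref{eq:sol} gives
\begin{equation}
  \beta(\tau_0)=\int_0^{\tau_0}\tfrac12(3f^2+1)F\,d\tau,\qquad
  F(\tau)=a^2(\tau)\int_\tau^{\tau_0}\frac{d\tilde\tau}{a^2(\tilde\tau)} .
\end{equation}
Adding the two, $\Delta T/T=-I\,K_{ij}n^in^j$ with
\begin{equation}
  \label{eq:I}
  I=\int_0^{\tau_0}
  \left[f^2\cdot2F+(1-f^2)\cdot\tfrac12(F+\chi)\right]d\tau .
\end{equation}
By Eq.~\eqref{eq:fle1} the integrand is a convex combination of two
positive functions. Hence no choice of mass cancels the quadrupole:
\begin{equation}
  \label{eq:Imin}
  I\ge\int_0^{\tau_0}\min\left\{2F,\tfrac12(F+\chi)\right\}d\tau .
\end{equation}

This integral can be bounded in closed form. For $\Omega_m=0.315$ and
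$H_0=67.4\,\mathrm{km\,s^{-1}Mpc^{-1}}$ \cite{PlanckVI}, we have
$\tau_0>14\Gpc$, and $\tau\Hc$ increases with time to the value
$H_0\tau_0=3.24$. Therefore
$a(\tau)/a(\tilde\tau)\ge(\tau/\tilde\tau)^{3.25}$ for
$\tau\le\tilde\tau$, and
\begin{equation}
  F\ge\tau_0\,u(x),\qquad u(x)=\frac{x-x^{6.5}}{5.5},\qquad
  x=\tau/\tau_0 .
\end{equation}
The concave function $3u-(1-x)$ is positive only between $x_1=0.674$ and
$1$. Thus, for every mass allowed by H1,
\begin{equation}
  \label{eq:Inum}
  \frac{I}{\tau_0^2}\ge\int_0^12u\,dx-\frac12\int_{x_1}^1(3u-1+x)\,dx
  =\frac2{15}-0.0134>0.119 ,
\end{equation}
that is, $I>23.3\Gpc^2$.

\section{Results}
\label{sec:Res}

For each linear combination of the data in Table~\ref{tab:data}, our
upper limit is the sum of the moduli of the central terms plus three
standard deviations. It does not depend on sign conventions, and it fails
with probability at most $0.14\%$.

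\subsection{Bounds on the couplings}
\label{ssec:coup}

\paragraph{One coupling.}
If only $\vec d_j$ is nonzero, Eq.~\eqref{eq:eta} gives
$\eta_\oplus=(Q_j^{\rm Ti}-Q_j^{\rm Pt})\,Q_j^\oplus\,|\vec d_j|^2$, where
Ti and Pt stand for the alloys. This is the usual MICROSCOPE bound
\cite{Berge}. With $|\eta_\oplus|<9.75\times10^{-15}$,
\begin{equation}
  \label{eq:one}
  |\vec d_\alpha|<5.1\times10^{-5},\qquad|\vec d_v|<6.5\times10^{-6}.
\end{equation}

\paragraph{One coupling and an arbitrary $\vec d_0$.}
Now $\vec q_\oplus$ can be tuned to zero. However, each experiment
measures $\vec d_j\cdot\vec q_S$, and $\vec d_0$ drops out of the
difference between two sources. For $S=\odot$ or $\perp$,
\begin{equation}
  \label{eq:two}
  (Q_j^S-Q_j^\oplus)\,|\vec d_j|^2=
  \frac{\eta_S}{Q_j^{\rm Be}-Q_j^{\rm Al}}-
  \frac{\eta_\oplus}{Q_j^{\rm Ti}-Q_j^{\rm Pt}} .
\end{equation}
Taking $S=\odot$ we obtain
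\begin{equation}
  |\vec d_\alpha|<5.7\times10^{-4},\qquad|\vec d_v|<5.6\times10^{-5}.
\end{equation}

The same equation gives an estimate for the coupling $\vec d_s$ of
$\ln\sin^2\theta_W$ at fixed $\alpha$ and $v$. We keep only the
neutron--proton term of Ref.~\cite{KV}, $Q_s=1.0\times10^{-8}y$. We take
$S=\perp$, because the omitted weak binding energy per nucleon is nearly
the same for all terrestrial bodies. With $y^{\rm Be}-y^{\rm Al}=0.074$,
$y^{\rm Ti}-y^{\rm Pt}=-0.114$ and $y^\perp-y^\oplus=0.012$, the result is
$|\vec d_s|\lesssim2.3\times10^3$.

\paragraph{Arbitrary $\vec d_0$, $\vec d_\alpha$ and $\vec d_v$.}
Here the charges of both the Earth and the Sun can be tuned to zero, and
the third source \eqref{eq:w} is needed. From Table~\ref{tab:Q},
\begin{subequations}
\begin{align}
  \vec P&=\vec q_{\rm Al}-\vec q_{\rm Be}
    =10^{-4}(10.20\,\vec d_\alpha+52.4\,\vec d_v),\\
  \vec T&=\vec q_{\rm Pt}-\vec q_{\rm Ti}
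    =10^{-4}(19.36\,\vec d_\alpha+28.5\,\vec d_v),\\
  \vec W&=\vec q_\perp-\vec q_\odot
    =10^{-4}(14.97\,\vec d_\alpha+272.6\,\vec d_v),\\
  \vec U&=\vec q_\oplus-\vec q_\odot
    =10^{-4}(13.09\,\vec d_\alpha+265.9\,\vec d_v).
\end{align}
\end{subequations}
Since $\vec T=0.544\,\vec P+1.38\times10^{-3}\,\vec d_\alpha$,
Eq.~\eqref{eq:eta} determines two products that do not contain
$\vec d_0$:
\begin{equation}
  \label{eq:prod}
  \vec P\cdot\vec W=\eta_\odot-\eta_\perp,\qquad
  \vec T\cdot\vec U=-\eta_\oplus+0.544\,\eta_\odot
  -1.38\times10^{-3}\kappa .
\end{equation}
Neither product has a definite sign. But in terms of $\vec P$ and
$\vec W$,
\begin{equation}
  \vec T=2.430\,\vec P-0.363\,\vec W,\qquad
  \vec U=-0.206\,\vec P+1.015\,\vec W,
\end{equation}
so that
$\vec T\cdot\vec U=-0.50|\vec P|^2-0.37|\vec W|^2+2.54\,\vec P\cdot\vec W$.
Inserting Eq.~\eqref{eq:prod}, we find that a sum of squares is measured:
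\begin{equation}
  \label{eq:sos}
  \begin{split}
    0.50|\vec P|^2+0.37|\vec W|^2
    &=\eta_\oplus-2.54\,\eta_\perp+2.00\,\eta_\odot
      +1.38\times10^{-3}\kappa\\
    &<1.62\times10^{-11}.
  \end{split}
\end{equation}
Finally, $\vec d_\alpha=1366\,\vec P-263\,\vec W$ and
$\vec d_v=-75\,\vec P+51\,\vec W$. The Cauchy--Schwarz inequality gives,
for any number of fields and any cancellation among these couplings,
\begin{equation}
  \label{eq:three}
  |\vec d_\alpha|<8.0\times10^{-3},\qquad|\vec d_v|<5.5\times10^{-4}.
\end{equation}

The positivity in Eq.~\eqref{eq:sos} does not rest on fine details of the
charges. It follows from the ordering of the ratios
$\Delta Q_v/\Delta Q_\alpha$. These are $1.5$ for Pt--Ti, $5.1$ for Al--Be
and $18$ for $\vec W$, while the ratio $3.6$ for core--mantle is well
below $18$. The limits \eqref{eq:three} are dominated by $\kappa$ and
scale as the square root of its bound. A recent fit that adds a second
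clock apparatus gives a looser value \cite{Lide}; our other limits do not
use $\kappa$.

\subsection{Bound on the gradient of the fields}
\label{ssec:cmb}

Let $s\in\mathbb R^5$ be the quadrupole of Section~\ref{ssec:quad},
expanded in real orthonormal harmonics. The observed quadrupole is $s+p$,
where $p$ is the ordinary one. Our last hypothesis is:

\begin{description}
\item[H4.] The quadrupole $p$ is Gaussian, statistically isotropic and
  independent of the $\bm k_a$. Its variance is arbitrary.
\end{description}

The direction of $p$ is then uniform on the four-sphere. If
$|s+p|\le|s|/3$, the angle between $p$ and $-s$ is at most
$\vartheta=\arcsin\frac13$. This has probability
\begin{equation}
  \frac34\int_0^\vartheta\sin^3t\,dt
  =\frac14(1-\cos\vartheta)^2(2+\cos\vartheta)=0.0024 .
\end{equation}
Hence $|s|<3|s+p|$ at $99.76\%$ confidence, whatever the primordial
amplitude.

Planck finds $D_2=3C_2/\pi\simeq226\,\mu\mathrm K^2$ \cite{PlanckV}, so
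$|s+p|=\sqrt{5C_2}\simeq34\,\mu$K. We adopt $40\,\mu$K, which leaves room
for foreground residuals and the kinematic quadrupole. Thus
$|s|<120\,\mu$K.

Summed over fields, the signal is $\Delta T/T=-\hat S_{ij}n^in^j$, where
$\hat S$ is the traceless part of
\begin{equation}
  S_{ij}=\sum_aI_a\,k_{ai}k_{aj}.
\end{equation}
By Eq.~\eqref{eq:Inum} and H3, the eigenvalues of $S$ are
$\lambda\ge\mu\ge0$ and $0$. Therefore
\begin{equation}
  \frac{|s|^2}{T^2}=\frac{8\pi}{15}\hat S_{ij}\hat S_{ij}
  =\frac{16\pi}{45}(\lambda^2-\lambda\mu+\mu^2)
  \ge\frac{4\pi}{15}\lambda^2 .
\end{equation}
With $T=2.7255\,$K this gives $\lambda<4.81\times10^{-5}$. For any unit
vector $\bm e$, Eqs.~\eqref{eq:fle1} and \eqref{eq:Inum} now imply
\begin{equation}
  \label{eq:gradphi}
  |\bm e\cdot\bm\nabla\vec\varphi|^2
  =\sum_af_a^2(\bm e\cdot\bm k_a)^2
  \le\frac{\lambda}{23.3\Gpc^2}
  <\left(1.45\times10^{-3}\Gpc^{-1}\right)^2 .
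\end{equation}
This holds for the comoving gradient at all times. It corresponds to a
change of $0.02$ in $\vec\varphi$ out to the horizon, well inside the
range assumed in H2.

\subsection{Spatial variation of the fundamental constants}
\label{ssec:var}

Since $\bm e\cdot\bm\nabla\ln\alpha_j=
\vec d_j\cdot(\bm e\cdot\bm\nabla\vec\varphi)$, the cosmological gradient
of each constant satisfies
\begin{equation}
  \label{eq:main}
  |\bm\nabla\ln\alpha_j|<1.45\times10^{-3}\,|\vec d_j|\Gpc^{-1}.
\end{equation}
The fields of nearby masses, such as the Sun, add to this gradient and
are not included. Combining Eq.~\eqref{eq:main} with
Section~\ref{ssec:coup} gives Table~\ref{tab:main}, our main result. The
two probabilities of failure add to less than $0.4\%$.

\begin{table}[tb]
  \centering
  \begin{tabular}{|l|c|c|c|c|}
    \hline
    Free couplings & $j$ & $|\vec d_j|$ &
    \multicolumn{2}{c|}{$|\bm\nabla\ln\alpha_j|$ in Gpc$^{-1}$}\\
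    & & & This work & Ref.~\cite{KV}\\
    \hline
    $d_\alpha$ & $\alpha$ & $5.1\times10^{-5}$ & $7.4\times10^{-8}$
      & $2\times10^{-4}$\\
    $d_\alpha,d_0$ & $\alpha$ & $5.7\times10^{-4}$ & $8.3\times10^{-7}$
      & $2\times10^{-4}$\\
    $d_\alpha,d_v,d_0$ & $\alpha$ & $8.0\times10^{-3}$
      & $1.2\times10^{-5}$ & $9\times10^{-4}$\,$^*$\\
    \hline
    $d_v$ & $v$ & $6.5\times10^{-6}$ & $9.4\times10^{-9}$
      & $0.15$\,$^*$\\
    $d_v,d_0$ & $v$ & $5.6\times10^{-5}$ & $8.1\times10^{-8}$
      & $0.15$\,$^*$\\
    $d_\alpha,d_v,d_0$ & $v$ & $5.5\times10^{-4}$ & $8.0\times10^{-7}$
      & $0.15$\,$^*$\\
    \hline
    $d_s,d_0$ & $\sin^2\theta_W$ & $\sim2\times10^{3}$ & $\sim3$
      & $7\times10^{4}$\,$^*$\\
    \hline
  \end{tabular}
  \caption{Upper bounds under H1--H4, at 99.6\% confidence for the
    charges of Table~\ref{tab:Q}. The last row is an estimate. Starred
    entries come from a joint fit of $\alpha$, $v$ and $\sin^2\theta_W$.}
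  \label{tab:main}
\end{table}

The confidence level does not include the errors of the charges.
$Q_\alpha$ is dominated by the Coulomb energy and is fairly secure. The
nuclear part of $Q_v$ is much less certain, and the limits on $v$ scale
roughly as its inverse. Part of the gain for $v$ is due to this term,
which Ref.~\cite{KV} omits.

The other gauge sector parameters follow from the tree-level relations.
The limit for $G_F\propto v^{-2}$ is twice that for $v$. At fixed
$\alpha$ and $v$, the logarithmic gradients of the two electroweak
couplings, of $M_W^2$ and of $M_Z^2$ do not exceed that of
$\sin^2\theta_W$. The last row of the table is meaningful only for the
local gradient, since it would allow changes of order one over a
gigaparsec.

We can now test the reported dipole, taking $\vec d_\alpha$ constant over
the region surveyed. Its gradient refers to look-back distance
\cite{Webb}. For the absorbers, which have $z\le4.2$, the comoving
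distance is less than twice the look-back distance. In that convention
the first row of Table~\ref{tab:main} is at most
$1.5\times10^{-7}\Gpc^{-1}$, which is 24 times below the reported value.
The second row is at most $1.7\times10^{-6}\Gpc^{-1}$, less than half of
it. The third row, which allows $\vec d_0$ and $\vec d_v$ to be tuned
together against $\vec d_\alpha$, does not reach the dipole.

\section{Conclusion}
\label{sec:Concl}

If a uniform gradient of the constants is carried by light scalar fields,
it is the product of two small factors. E\"otv\"os experiments bound the
first, and the CMB quadrupole bounds the second. When $\alpha$ alone
varies, the result
\begin{equation}
  |\bm\nabla\ln\alpha|<7.4\times10^{-8}\Gpc^{-1}
\end{equation}
is 2700 times smaller than that of Kraiselburd and Vucetich. It is 30
times smaller than the clock limit, and it applies to all three
components. When $v$ alone varies, the limit is ten times smaller than
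that from molecular absorption along one line of sight. We know of no
stronger bounds on these gradients in this class of theories.
MICROSCOPE therefore does settle the test proposed in Ref.~\cite{KV} for
a field coupled to $\alpha$ alone, although it cannot feel the gradient
directly.

The price is the set of hypotheses H1--H4. Our bounds do not cover
screened fields, concave potentials or domain walls \cite{Olive}. Nor do
they cover three orthogonal gradients of equal size, whose stress is
isotropic, or a spatial curvature aligned with the gradient so as to
cancel its shear \cite{Carneiro}. We have not allowed independent Yukawa
couplings, or varied $\sin^2\theta_W$ together with $\alpha$ and $v$. In
those cases the direct limits remain necessary. The quadrupole is already
limited by cosmic variance, so further progress must come mainly from the
couplings. The limits in the first and fourth rows of
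Table~\ref{tab:main} will fall as the square root of the E\"otv\"os
sensitivity.

\begin{thebibliography}{99}

\bibitem{Uzan} J.-P. Uzan, Living Rev. Relativ. \textbf{14}, 2 (2011).

\bibitem{Dent} T. Dent, Phys. Rev. Lett. \textbf{101}, 041102 (2008).

\bibitem{KV} L. Kraiselburd and H. Vucetich, \emph{Constraining the
  fundamental interactions and couplings with E\"otv\"os experiments},
  arXiv:1110.3527.

\bibitem{Webb} J. K. Webb et al., Phys. Rev. Lett. \textbf{107}, 191101
  (2011); J. A. King et al., MNRAS \textbf{422}, 3370 (2012).

\bibitem{Touboul} P. Touboul et al., Phys. Rev. Lett. \textbf{129},
  121102 (2022).

\bibitem{DD11} T. Damour and J. F. Donoghue, Class. Quantum Grav.
  \textbf{28}, 162001 (2011), arXiv:1104.4872.

\bibitem{Iorio} L. Iorio, MNRAS \textbf{417}, 2392 (2011),
  arXiv:1104.5192.

\bibitem{BF} J. C. Berengut and V. V. Flambaum, EPL \textbf{97}, 20006
  (2012).

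\bibitem{Filzinger} M. Filzinger et al., Phys. Rev. Lett. \textbf{130},
  253001 (2023).

\bibitem{Espresso} M. T. Murphy et al., Astron. Astrophys. \textbf{658},
  A123 (2022), arXiv:2112.05819.

\bibitem{Bagdonaite} J. Bagdonaite et al., Science \textbf{339}, 46
  (2013).

\bibitem{Whitmore} J. B. Whitmore and M. T. Murphy, MNRAS \textbf{447},
  446 (2015).

\bibitem{Dvali} G. Dvali and M. Zaldarriaga, Phys. Rev. Lett.
  \textbf{88}, 091303 (2002).

\bibitem{DSW} T. Dent, S. Stern and C. Wetterich, Phys. Rev. D
  \textbf{79}, 083533 (2009), arXiv:0812.4130.

\bibitem{Antoniou} I. Antoniou, \emph{Constraints on scalar coupling to
  electromagnetism}, arXiv:1508.00985.

\bibitem{Barrow05} J. D. Barrow, Phys. Rev. D \textbf{71}, 083520 (2005),
  arXiv:astro-ph/0503434.

\bibitem{Smith} T. L. Smith, D. Grin, D. Robinson and D. Qi, Phys. Rev. D
  \textbf{99}, 043531 (2019), arXiv:1808.07486.

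\bibitem{Barrow97} J. D. Barrow, Phys. Rev. D \textbf{55}, 7451 (1997).

\bibitem{MZ} M. Mirbabayi and M. Zaldarriaga, \emph{CMB anisotropies from
  a gradient mode}, arXiv:1409.4777.

\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, Class. Quantum Grav.
  \textbf{9}, 2093 (1992).

\bibitem{DD10} T. Damour and J. F. Donoghue, Phys. Rev. D \textbf{82},
  084033 (2010), arXiv:1007.2792.

\bibitem{Wagner} T. A. Wagner, S. Schlamminger, J. H. Gundlach and
  E. G. Adelberger, Class. Quantum Grav. \textbf{29}, 184002 (2012),
  arXiv:1207.2442.

\bibitem{Ross} M. P. Ross et al., \emph{An improved torsion balance test
  of the equivalence principle towards the Sun}, arXiv:2602.02815.

\bibitem{PlanckVI} Planck Collaboration, Astron. Astrophys. \textbf{641},
  A6 (2020).

\bibitem{Berge} J. Berg\'e et al., Phys. Rev. Lett. \textbf{120}, 141101
  (2018), arXiv:1712.00483.

\bibitem{Lide} M. Lide, W. Hardin and C. Sanner, \emph{Optical ion clock
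  with engineered immunity to motion-induced frequency shifts},
  arXiv:2609.26775.

\bibitem{PlanckV} Planck Collaboration, Astron. Astrophys. \textbf{641},
  A5 (2020), and the accompanying temperature spectrum.

\bibitem{Olive} K. A. Olive, M. Peloso and J.-P. Uzan, Phys. Rev. D
  \textbf{83}, 043509 (2011).

\bibitem{Carneiro} S. Carneiro and G. A. Mena Marug\'an, Phys. Rev. D
  \textbf{64}, 083502 (2001).

\end{thebibliography}

\end{document}
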